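\documentclass[english]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{theo}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Automorphisms of Slodowy slices and finite W-algebras]{Finiteness of the automorphism groups of distinguished Slodowy slices and finite W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

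\begin{document}
\begin{abstract}
The Klein surfaces are the two-dimensional members of the family of nilpotent Slodowy slices. They have many automorphisms in type A and very few in types D, E. We extend this dichotomy to all dimensions.

For a nilpotent element $e$ of a classical simple Lie algebra, we prove that the nilpotent slice at $e$ has finitely many Poisson automorphisms if and only if $e$ is distinguished. The same holds for every fibre of the adjoint quotient on the slice, including the generic one, and for the automorphisms of every central quotient of the finite W-algebra. In the exceptional Lie algebras we obtain the same result for all nilpotent orbits but six.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma\subset \SL(2,\C)$ be a finite group. Blanc \cite{Bla} showed that the automorphism group of the Klein surface $\C^2/\Gamma$ is a finite extension of $\C^*$ in types $D,E$, whereas it has infinite dimension in type $A$. An automorphism multiplies the symplectic form by a constant, so the surface has finitely many Poisson automorphisms exactly in types $D,E$.

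The Klein surfaces and their polynomial fibrations belong to a much larger family. Let $\g$ be a complex simple Lie algebra with adjoint group $G$, let $e\in\g$ be nilpotent, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple. The \emph{Slodowy slice} $S=e+\ker(\ad f)$ is an affine space with a Poisson structure. The ring of invariants $Z=\C[\g]^G$ defines a polynomial fibration $S\to \mathrm{Spec}\,Z$, whose special fibre
$$X=\{x\in S\ |\ x \mbox{ is nilpotent}\}$$
is the \emph{nilpotent slice}. It is a cone for the Kazhdan grading, and it is a Klein surface when $e$ is subregular \cite{Slo}. The \emph{finite W-algebra} $U=U(\g,e)$ is a filtered quantisation of $\C[S]$, whose centre is identified with $Z$ \cite{Pr1,GG,Pr2}. For a field $K\supset\C$ and a homomorphism of $\C$-algebras $c\colon Z\to K$, we write
$$P_c=\C[S]\otimes_Z K,\qquad U_c=U\otimes_Z K.$$
If $K=\C$, we get the closed fibres of the fibration and the central quotients of $U$. If $K$ is the field of fractions of $Z$, we get the generic fibre and its quantisation.

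In this article we ask which of these objects behave like the surfaces of types $D,E$. Recall that $e$ is \emph{distinguished} if it is centralised by no non-trivial torus of $G$.

\begin{theo}\label{Thm:Main}
Let $e$ be a nilpotent element of a simple Lie algebra $\g$, and let $c\colon Z\to K$ be as above. If $\g$ is exceptional, assume that the orbit of $e$ is none of
$$F_4(a_3),\quad E_6(a_3),\quad E_7(a_4),\quad E_7(a_5),\quad E_8(b_6),\quad E_8(a_7).$$
The following are equivalent:
\begin{enumerate}
\item The element $e$ is distinguished;
\item The group of Poisson automorphisms of $X$ is finite;
\item The group of Poisson $K$-automorphisms of $P_c$ is finite;
\item The group of $K$-automorphisms of $U_c$ is finite;
\item The group of automorphisms of $U(\g,e)$ that fix the centre pointwise is finite.
\end{enumerate}
If these conditions hold, the automorphisms in $(2)$ are graded, those in $(3)$, $(4)$ are filtered, and the groups in $(3)$, $(4)$, $(5)$ embed into the group in $(2)$. If they fail, each of the four groups contains the additive group of a vector space of infinite dimension.
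\end{theo}

\begin{rema}
$1)$ The construction of automorphisms when $e$ is not distinguished is easy. The content of the theorem is the finiteness. We do not know whether it holds for the six excluded orbits, which are all distinguished.

$2)$ The distinguished orbits of $\mathfrak{sp}_N$ $($respectively $\mathfrak{so}_N)$ correspond to the partitions of $N$ into distinct even $($respectively odd$)$ parts, so the dimension of $X$ is unbounded. The subregular orbit is distinguished exactly when its Klein surface has type $D$ or $E$.
\end{rema}

Earlier finiteness results concern the case where $X$ is a surface. Besides \cite{Bla}, the quantisations of Klein surfaces of type $D$ were treated by Levy \cite{Lev}, and their Poisson deformations by Castellan \cite{Cas}. On the other side of the dichotomy are the large groups of type $A$ \cite{BJ,Cas} and the wild automorphism of $U(\mathfrak{sl}_2)$ found by Joseph \cite{Jos}. These works use explicit presentations by three generators, or the birational geometry of surfaces. To our knowledge, finiteness was not known for any slice of higher dimension.

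To prove Theorem~\ref{Thm:Main}, we do not use the equations of $X$. We go up from the vertex to the open symplectic leaf by steps of dimension two, meeting a Klein singularity at each step. This singularity is defined over the function field of the smaller leaf, and the field matters. Singularities of type $A$ occur along the way, but they behave like those of types $D,E$ as soon as the Galois group exchanges the two ends of their Dynkin diagram. A sequence of leaves with only such steps is called a \emph{Klein chain} (Definition~\ref{Defi:Chain}).

\begin{theo}\label{Thm:Chain}
Let $X$ be a conical symplectic singularity which has a Klein chain. Then $\C[X]$ has no non-zero locally nilpotent Poisson derivation, and its Poisson automorphisms are graded and form a finite group. The automorphism group of every filtered Poisson deformation and of every filtered quantisation of $\C[X]$ embeds into this finite group.
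\end{theo}

We then construct Klein chains in the distinguished slices, using the description of the generic singularities of nilpotent orbit closures by Kraft and Procesi \cite{KP} and by Fu, Juteau, Levy and Sommers \cite{FJLS}. Theorem~\ref{Thm:Chain} also applies to symmetric powers of Klein surfaces and to the corresponding symplectic reflection algebras (Corollary~\ref{Coro:Wreath}).

\section{Reduction to locally nilpotent derivations}\label{Sec:Reduction}
In this section, $A=\bigoplus_{j\ge0}A_j$ is a finitely generated graded domain with $A_0=\C$. It has a Poisson bracket of degree $-d<0$ whose centre is $\C$. A \emph{Poisson derivation} is a derivation of both the product and the bracket. We say that $A$ is \emph{Poisson rigid} if it has no non-zero locally nilpotent Poisson derivation.

A \emph{deformation} of $A$ over a field $K\supset\C$ is a $K$-algebra $\cA$, either Poisson or associative, with an exhaustive filtration $0=\cA_{-1}\subset\cA_0\subset\cA_1\subset\cdots$ and an isomorphism of graded Poisson algebras $\gr\cA\cong K\otimes A$. Here we write $[\,,]$ for the Poisson bracket or the commutator, and we require $[\cA_i,\cA_j]\subset\cA_{i+j-d}$. In particular, $A$ is a deformation of itself. We denote by $\sigma(a)$ the symbol of $a\in\cA$, and by $\Aut(\cA)$ the group of all $K$-algebra automorphisms that preserve the bracket. These are not assumed to preserve the filtration.

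We will repeatedly pass to leading terms. This is a standard technique for locally nilpotent derivations, developed in particular by Kaliman and Makar-Limanov (see \cite{Fre}).

\begin{lemm}\label{Lemm:Torus}
Suppose that $\C^*$ acts non-trivially on $A$ by graded Poisson automorphisms. Then $A$ is not Poisson rigid. If the action comes from an algebraic action on a deformation $\cA$ by filtered automorphisms, then $\Aut(\cA)$ contains the additive group of $TK[T]$.
\end{lemm}
\begin{proof}
Choose homogeneous generators of $A$, of positive degrees, that are eigenvectors of $\C^*$, and lift them to eigenvectors of the same degrees in $\cA$. (For the first assertion, take $\cA=A$.) After inverting the action if necessary, the largest ratio $\tau$ of the weight of a generator to its degree is positive. Let $\theta$ be a generator that realises it.

For $b\in\mathbb{R}$, let $E_b$ be the span of the elements of weight $w$ in $\cA_j$, for all $j,w$ with $\tau j-w\le b$. These spaces exhaust $\cA$, and $E_b=0$ for $b<0$. For $n\ge1$, the derivation $\ad\theta^n$ sends $E_b$ into $E_{b-\tau d}$. Hence $\ad Q(\theta)$ is locally nilpotent for every $Q\in TK[T]$. It is non-zero if $Q\ne0$, because the symbol of $Q(\theta)$ is not central. These derivations commute, so $Q\mapsto\exp(\ad Q(\theta))$ is an injective homomorphism.
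\end{proof}

\begin{prop}\label{Prop:Filtered}
Suppose that $A$ is Poisson rigid. Then the group $\Pi$ of graded Poisson automorphisms of $A$ is finite. For every deformation $\cA$, all elements of $\Aut(\cA)$ preserve the filtration, and $\gr\colon\Aut(\cA)\to\Pi$ is injective.
\end{prop}
\begin{proof}
The group $\Pi$ is a linear algebraic group. It contains no $\Ga$ by hypothesis and no $\C^*$ by Lemma~\ref{Lemm:Torus}, so it is finite. It is thus also the group of graded Poisson automorphisms of $K\otimes A$. Moreover, $K\otimes A$ has no non-zero $K$-linear locally nilpotent Poisson derivation. Indeed, such a derivation is defined over a finitely generated $\C$-subalgebra of $K$, and specialises to a non-zero one on $A$.

Let $\theta_1,\dots,\theta_n\in\cA$ be lifts of homogeneous generators of $A$ of positive degrees. Let $\varphi\in\Aut(\cA)$, and put
$$\tau=\max_i\frac{\deg\varphi(\theta_i)}{\deg\theta_i}.$$
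Then $\deg\varphi(a)\le\tau\deg a$ for all $a\in\cA$. Suppose that $\tau>1$. Let $\theta$ be a generator that realises the maximum, let $\delta$ be its degree, and put $u=\varphi(\theta)$. Let $a\in\cA$ and $k\ge0$ be such that $(\ad\sigma(u))^k\sigma(a)\ne0$. This element is then the symbol of
$$(\ad u)^ka=\varphi\left((\ad\theta)^k\varphi^{-1}(a)\right).$$
Comparing degrees, we find
$$\deg a+k(\tau\delta-d)\le\tau\left(\deg\varphi^{-1}(a)+k(\delta-d)\right),$$
that is, $kd(\tau-1)\le\tau\deg\varphi^{-1}(a)-\deg a$. This bounds $k$, so $\ad\sigma(u)$ is locally nilpotent. It is non-zero since $\sigma(u)$ has positive degree, which is a contradiction. Hence $\varphi$ preserves the filtration, and so does $\varphi^{-1}$.

If $\gr\varphi$ is the identity, then $\log\varphi$ is a derivation of the product and of the bracket which lowers degrees. If it were non-zero, its leading term would be a non-zero Poisson derivation of $K\otimes A$ of negative degree, hence a locally nilpotent one. So $\varphi$ is the identity.
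\end{proof}

\section{Klein chains}\label{Sec:Chains}
Recall that a normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form which extends to a regular $2$-form on a resolution \cite{Bea}. By Kaledin \cite{Kal}, such a variety has finitely many symplectic leaves, and the normalisation of the closure of each leaf again has symplectic singularities. It is a \emph{conical symplectic singularity} if it is affine and its ring of functions is graded as in \S\ref{Sec:Reduction}.

Let $Y$ be an affine variety with symplectic singularities, and let $Y'$ be a component of codimension two of its singular locus. We write $L$ for the local ring of $Y$ along $Y'$, and $F=\C(Y')$ for its residue field. Since $Y$ has rational Gorenstein singularities, $L$ is a Klein singularity. In other words, its strict henselisation is
$$L^{sh}=R^\Gamma,$$
where $(R,\m)$ is a regular local ring of dimension two with residue field $\overline F$, and the finite group $\Gamma$ acts trivially on $\overline F$ and as a subgroup of $\SL(2,\overline F)$ on $\m/\m^2$. The ring $R$ is given by the universal covering of the punctured spectrum of $L^{sh}$. Every element of $\mathrm{Gal}(\overline F/F)$ acts on $L^{sh}$, and therefore lifts to $R$, uniquely up to $\Gamma$.

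If $\Gamma$ is cyclic of order $n+1\ge3$, the singularity is $uv=z^{n+1}$, with $u=s^{n+1}$, $v=t^{n+1}$, $z=st$, where $s,t\in\m$ are eigenvectors of $\Gamma$. Its tangent cone $uv=0$ has two components, which correspond to the two eigenlines of $\Gamma$ in $\m/\m^2$. We say that the singularity is \emph{non-split} if $\mathrm{Gal}(\overline F/F)$ exchanges them.

\begin{defi}\label{Defi:Chain}
We say that $Y$ is \emph{anisotropic along} $Y'$ if the singularity is of type $D$ or $E$, or is non-split of type $A_n$ with $n\ge2$.

A \emph{Klein chain} in a conical symplectic singularity $X$ is a sequence of closures of symplectic leaves $Y_0\subset Y_1\subset\dots\subset Y_n=X$ with $\dim Y_i=2i$, such that for each $i\ge1$ the normalisation of $Y_i$ is anisotropic along some component of the preimage of $Y_{i-1}$.
\end{defi}

We start with a classical fact on Klein surfaces.

\begin{lemm}\label{Lemm:Klein}
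Let $k$ be an algebraically closed field of characteristic zero and let $\Gamma\subset\SL(2,k)$ be finite. Every non-zero homogeneous locally nilpotent $k$-derivation of $k[s,t]^\Gamma$ extends uniquely to $k[s,t]$. The kernel of the extension is $k[\ell]$, where $\ell$ is a linear form which is an eigenvector of $\Gamma$. In particular, $\Gamma$ is cyclic if such a derivation exists.
\end{lemm}
\begin{proof}
The quotient map is \'etale in codimension one, so the derivation extends uniquely. The extension is homogeneous and commutes with $\Gamma$. It is locally nilpotent because the ring extension is finite \cite{Vas}. By Rentschler's theorem \cite{Ren}, its kernel is $k[\ell]$ for some coordinate $\ell$. The kernel is graded, so $\ell$ can be chosen homogeneous, and is then linear. The kernel is also stable under $\Gamma$, which gives the last assertions.
\end{proof}

The next proposition is the key step. A vector field which vanishes on $Y'$ may have a leading term that points along $Y'$ and has no transversal part. The point is that this cannot happen for a Poisson vector field.

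\begin{prop}\label{Prop:Step}
Suppose that $Y$ is anisotropic along $Y'$. An action of $\Ga$ on $Y$ by Poisson automorphisms which fixes $Y'$ pointwise is trivial.
\end{prop}
\begin{proof}
We keep the above notation. We filter $L$ by the ideals $L_j=L\cap\m^j$, with $L_j=L$ for $j\le0$, and we put $B=\gr L$. The ideals $L^{sh}\cap\m^j$ are stable under the Galois group, so they are extended from $L$. This gives
$$B_0=F,\qquad B\otimes_F\overline F=(\gr R)^\Gamma=\overline F[s,t]^\Gamma,$$
where $s,t$ generate $\m$.

Since $R$ is \'etale over $L^{sh}$ outside the closed point, the derivations of $L$ and its Poisson bracket extend to $R$. The extended Poisson structure is non-degenerate in codimension one, hence everywhere. It gives a $\Gamma$-invariant symplectic form on the cotangent space
$$\Omega_{R/\C}\otimes_R\overline F\cong\m/\m^2\oplus\Omega_{\overline F/\C}.$$
The group $\Gamma$ acts trivially on the second summand and has no invariant in the first one. The two summands are thus orthogonal, and $\{s,t\}$ is a unit.

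By the Leibniz rule, $\{\m^i,\m^j\}\subset\m^{i+j-2}$ and $\{R,\m^j\}\subset\m^{j-1}$. We obtain an $\overline F$-bilinear bracket of degree $-2$ on $\gr R=\overline F[s,t]$, which is a non-zero multiple of the Jacobian bracket. It restricts to a bracket on $B$, \emph{whose centre is $F$}.

Suppose that the action is not trivial, and let $D$ be the corresponding derivation. By hypothesis $D(L)\subset L_1$. Let $n$ be the largest integer such that $D(L_j)\subset L_{j+n}$ for all $j$. It exists because $D(\m^j)\subset\m^{j-1}$ and $D\ne0$. Then $D$ induces a non-zero derivation $\overline D$ of $B$, homogeneous of degree $n$. As $D$ is a Poisson derivation, so is $\overline D$. It therefore preserves the centre, and $\overline D(F)\subset F\cap B_n$. If $n\ne0$, this gives $\overline D(F)=0$. If $n=0$, the same follows from $D(L)\subset L_1$. So $\overline D$ is $F$-linear.

The space $B$ is spanned over $F$ by the symbols of the elements of $\C[Y]$, and each of these symbols is killed by a power of $\overline D$. Hence $\overline D$ is locally nilpotent, and we can apply Lemma~\ref{Lemm:Klein} to it over $\overline F$. The group $\Gamma$ is cyclic, and $\overline D$ singles out one of its eigenlines. Since $\overline D$ is defined over $F$, this line is preserved by the Galois group. This contradicts anisotropy.
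\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Chain}$]
Let $\Ga$ act on $X$ by Poisson automorphisms. There are finitely many leaves, so each of them is preserved. The action is trivial on the point $Y_0$. Suppose that it is trivial on $Y_{i-1}$. The action on $Y_i$ lifts to the normalisation, by Poisson automorphisms. It fixes the preimage of $Y_{i-1}$ pointwise, because the normalisation map is finite. By Proposition~\ref{Prop:Step}, it is trivial on $Y_i$. By induction it is trivial on $X$, so $\C[X]$ is Poisson rigid. The other assertions follow from Proposition~\ref{Prop:Filtered}.
\end{proof}

\section{Construction of the chains}\label{Sec:Construction}
We come back to the nilpotent slice $X$ at $e$. It is a conical symplectic singularity, with a bracket of degree $-2$. Its leaves are the components of its intersections with the nilpotent orbits \cite{Slo,Pr1,GG}. The map $G\times S\to\g$ is smooth. So, for two orbits $\OO'\subset\overline\OO$ that meet $S$, the singularity of $S\cap\overline\OO$ along $S\cap\OO'$ is that of $\overline\OO$ along $\OO'$.

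\subsection{Classical case}
The only distinguished orbit of $\mathfrak{sl}_N$ is the regular one, for which $X$ is a point. We thus take $\g=\mathfrak{sp}_N$ or $\mathfrak{so}_N$, acting on a space $V$ with a bilinear form $\langle\,,\rangle$. In this subsection $G$ is the full group of isometries of $V$.

We only use partitions of $N$ whose parts are all even (for $\mathfrak{sp}_N$) or all odd (for $\mathfrak{so}_N$), and we call them \emph{admissible}. Such a partition $\nu$ determines a single nilpotent orbit $\OO_\nu$. The closure order is the dominance order, and $\OO_\nu$ is distinguished if and only if the parts of $\nu$ are distinct. All distinguished orbits arise in this way \cite{CM}. The regular orbit is given by $(N)$, or by $(N-1,1)$ in $\mathfrak{so}_N$ with $N$ even.

We use two moves $\nu<\mu$ between admissible partitions. In each of them the rows that are not displayed are unchanged, the resulting sequence must still be non-increasing, and zero parts are deleted.

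\medskip

{\bf Move I -- } Two consecutive rows $(p,q)$, with $q\ge2$, are replaced by $(p+2,q-2)$.

\medskip

{\bf Move II -- } In $\mathfrak{so}_N$, the last three rows $(p,1,1)$, with $p\ge3$, are replaced by $(p+2)$.

\begin{prop}[\cite{KP}]\label{Prop:KP}
If $\nu$ is admissible, then $\overline\OO_\nu$ is normal. For each move $\nu<\mu$, the orbit $\OO_\nu$ has codimension two in $\overline\OO_\mu$. The singularity is of type
\begin{enumerate}
\item $D_{3+(p-q)/2}$ for Move {\rm I} with $p>q$;
\item $A_3$ for Move {\rm I} with $p=q$;
\item $A_p$ for Move {\rm II}.
\end{enumerate}
\end{prop}
\begin{proof}
Kraft and Procesi show that the singularity is unchanged when common first rows and common first columns are removed. For Move I, removing the rows above and the first $q-2$ columns leaves $(2n-2,2)<(2n)$ in $\mathfrak{sp}_{2n}$, with $2n=p-q+4$. Its type is $D_{n+1}$, where $D_3=A_3$. For Move II, removing the rows above leaves $(p,1,1)<(p+2)$ in $\mathfrak{so}_{p+2}$, of type $A_p$.

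They also show that an orbit closure is normal unless it has a minimal degeneration which reduces to $(2n-1,2n-1,1,1)<(2n,2n)$ in $\mathfrak{so}_{4n}$. Removing one column exchanges the symplectic and orthogonal types. Such a degeneration therefore requires an odd part in $\mathfrak{sp}_N$, or an even part in $\mathfrak{so}_N$.
\end{proof}

For an admissible $\nu$ with $e\in\overline\OO_\nu$, we put $Y_\nu=S\cap\overline\OO_\nu$. It is normal, and connected because it is a cone. So it is irreducible, and $S\cap\OO_\nu$ is a single leaf.

We have to decide when the singularities of type $A$ are non-split. If $x\in\OO_\nu$ and $r$ is a part of $\nu$, the space
$$M_r(x)=\ker x^r/(\ker x^{r-1}+x\ker x^{r+1})$$
carries the non-degenerate symmetric form $\langle v,x^{r-1}w\rangle$. Its dimension is the multiplicity of $r$ in $\nu$. The reductive part of the stabiliser of $x$ in $G$ is the product of the groups $\mathrm{O}(M_r(x))$ \cite{CM}. If $r$ has multiplicity two, the two isotropic lines of $M_r(x)$ define a $G$-equivariant \'etale double covering
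$$\pi_r\colon\widetilde\OO_\nu\to\OO_\nu.$$
The next lemma is a case of the computation of the action of the stabilisers in \cite{JLS}. We include a direct proof.

\begin{lemm}\label{Lemm:Cover}
Let $\nu<\mu$ be a Move {\rm I} with $p=q=r$, or a Move {\rm II}, in which case we put $r=1$. Suppose that $e\in\overline\OO_\nu$. The singularity of $Y_\mu$ along $Y_\nu$ is non-split if and only if $\pi_r$ is non-trivial over $S\cap\OO_\nu$.
\end{lemm}
\begin{proof}
The part $r$ has multiplicity two in $\nu$ and does not occur in $\mu$. The two components of the tangent cone of $\overline\OO_\mu$ define a second $G$-equivariant double covering of $\OO_\nu$. By transversality, the singularity is non-split if and only if this covering is non-trivial over $S\cap\OO_\nu$. It remains to see that it is isomorphic to $\pi_r$. This means that the reductive stabiliser $H$ of a point $x\in\OO_\nu$ permutes the two components through the determinant of $\mathrm{O}(M_r(x))$.

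Let $\Sigma$ be the intersection of $\overline\OO_\mu$ with an $H$-stable Slodowy slice at $x$. It is a surface with a singularity $uv=z^{n+1}$, $n\ge3$. The torus $T=\mathrm{SO}(M_r(x))$ acts non-trivially on it. Indeed, $T$ has two non-trivial weight spaces in $V$, both of dimension $r$, and $x$ is regular nilpotent on each. A nilpotent element which is close to $x$ and commutes with $T$ has the same property. It has thus a Jordan block of size $r$, and is not in $\OO_\mu$.

Since $T$ preserves the symplectic form of $\Sigma$, it acts on the classes of $u$ and $v$ in the cotangent space with opposite non-zero weights. An element of $H$ centralises or inverts $T$, according to its determinant on $M_r(x)$. It accordingly preserves or exchanges the two components of $uv=0$.
\end{proof}

\begin{lemm}\label{Lemm:Arc}
Let $\nu$ be admissible, and let $r$ be a part of multiplicity two with $\nu_1\ge r+4$. Let $\nu^-$ be obtained from $\nu$ by replacing one part $\nu_1$ and one part $r$ with $\nu_1-2$ and $r+2$. If $e\in\overline\OO_{\nu^-}$, then $\pi_r$ is non-trivial over $S\cap\OO_\nu$.
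\end{lemm}
\begin{proof}
We construct an arc which starts in $\OO_{\nu^-}$, goes into $\OO_\nu$, and along which $\pi_r$ has non-trivial monodromy. Put $b=\nu_1-r-4$, which is even and non-negative. For $a\in\C$ we define
$$\beta(z)=\left\{\begin{array}{ll}\im\, a^{(b+4)/4}&\mbox{ if } b\equiv0\pmod 4,\\ a^{(b+2)/4}z&\mbox{ if } b\equiv2\pmod4,\end{array}\right.\qquad\alpha(z)=\frac{z^{b+4}+\beta(z)\beta(-z)}{z^2+a}.$$
The numerator of $\alpha$ vanishes for $z^2=-a$, so $\alpha$ is a polynomial in $z^2$ and $a$. The matrix
$$Q_a(z)=z^r\left(\begin{array}{cc}\alpha(z)&\beta(z)\\ \beta(-z)&z^2+a\end{array}\right)$$
satisfies $Q_a(-z)^{\mathrm t}=(-1)^rQ_a(z)$ and $\det Q_a=z^{\nu_1+r}$. The spaces $W_a=\C[z]^2/Q_a\C[z]^2$ thus form a vector bundle of rank $\nu_1+r$ over the $a$-line. The formula
$$\langle v,w\rangle=\Res_{z=0}\ v(-z)^{\mathrm t}\,Q_a(z)^{-1}\,w(z)\,dz$$
defines a non-degenerate form on $W_a$, which is alternating if $r$ is even and symmetric if $r$ is odd. Multiplication by $z$ is nilpotent and skew-adjoint.

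We have $Q_0=\diag(z^{\nu_1-2},z^{r+2})$, so the Jordan type at $a=0$ is $(\nu_1-2,r+2)$. For $a\ne0$, the entry $z^2+a$ is invertible in $\C[[z]]$. Using it to clear the off-diagonal entries, by a change $Q_a\mapsto P(-z)^{\mathrm t}Q_a(z)P(z)$, we obtain
$$\diag\left(\frac{z^{\nu_1}}{z^2+a},\ z^r(z^2+a)\right).$$
So the Jordan type is $(\nu_1,r)$. The second block has a generator $v_a$ which depends regularly on $a\ne0$ and satisfies
$$\langle v_a,z^{r-1}v_a\rangle=1/a.$$

We now add the remaining Jordan blocks of $\nu$ as a constant orthogonal summand, and we trivialise the bundle, with its form, for small $a$. This gives a holomorphic arc $\gamma$ in $\g$, with $\gamma(0)\in\OO_{\nu^-}$ and $\gamma(a)\in\OO_\nu$ for $a\ne0$. The form on $M_r(\gamma(a))$ is diagonal, with entries $1/a$ and a constant. Its two isotropic lines are exchanged when $a$ turns around $0$.

Since $e\in\overline\OO_{\nu^-}$, the orbit $\OO_{\nu^-}$ meets $S$, and after conjugation we can assume $\gamma(0)\in S$. As $G\times S\to\g$ is smooth, we can write $\gamma(a)=g(a)\cdot\gamma'(a)$ for small $a$, with holomorphic arcs $g$ in $G$ and $\gamma'$ in $S$. By equivariance, $\pi_r$ has non-trivial monodromy along $\gamma'$, which lies in $S\cap\OO_\nu$ for $a\ne0$.
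\end{proof}

\begin{prop}\label{Prop:Classical}
If $\g$ is classical and $e$ is distinguished, then $X$ has a Klein chain.
\end{prop}
\begin{proof}
Call a move $\nu<\mu$ \emph{good} if $Y_\mu$ is anisotropic along $Y_\nu$. Let $\lambda=(\lambda_1>\dots>\lambda_k)$ be distinguished and not regular, with $e\in\overline\OO_\lambda$. We will reach a larger distinguished partition from $\lambda$ by good moves. Starting from the partition of $e$ and iterating, we then arrive at the regular partition, and the varieties $Y_\nu$ met on the way form a Klein chain.

Since $\lambda$ is not regular, $k\ge2$ and $\lambda_2\ge2$. For $1\le j<k$ with $\lambda_{j+1}\ge2$, we put
$$\lambda^{(j)}=(\lambda_1+2,\lambda_2,\dots,\lambda_j,\lambda_{j+1}-2,\lambda_{j+2},\dots,\lambda_k).$$
The move $\lambda<\lambda^{(1)}$ has type $D$, so it is good. The only parts of $\lambda^{(j)}$ that can coincide are $\lambda_{j+1}-2$ and $\lambda_{j+2}$. Suppose that both are equal to some $r\ge2$. Move I on these two rows gives $\lambda^{(j+1)}$. It is good by Lemmas~\ref{Lemm:Cover} and~\ref{Lemm:Arc}, applied to $\nu=\lambda^{(j)}$, for which $\nu^-=\lambda$.

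We continue as long as possible. Either we arrive at a partition with distinct parts, and we are done, or we arrive at one in which the part $1$ is repeated. In the second case $\g=\mathfrak{so}_N$, $k\ge3$ and $(\lambda_2,\dots,\lambda_k)=(2k-3,\dots,3,1)$, and we have reached
$$\kappa=(\lambda_1+2,\lambda_2,\dots,\lambda_{k-2},1,1).$$

\medskip

{\bf Case $k=3$ -- } Move II goes from $\kappa=(\lambda_1+2,1,1)$ to the distinguished partition $(\lambda_1+4)$. It is good by the same two lemmas, since $\kappa^-=\lambda$.

\medskip

{\bf Case $k\ge4$ -- } Here $\lambda_{k-2}=5$. We apply the above process to the first $k-2$ rows of $\kappa$, and get moves $\kappa<\kappa^{(1)}<\dots<\kappa^{(k-3)}$. The first one has type $D$, and the others are good because $(\kappa^{(j)})^-=\kappa$. We arrive at
$$\nu=\kappa^{(k-3)}=(\lambda_1+4,\lambda_2,\dots,\lambda_{k-3},3,1,1).$$
Move II now gives $(\lambda_1+4,\lambda_2,\dots,\lambda_{k-3},5)$, which has distinct parts. For $r=1$ we have
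$$\nu^-=(\lambda_1+2,\lambda_2,\dots,\lambda_{k-3},3,3,1)\ge\lambda,$$
so this last move is good too.
\end{proof}

\begin{rema}
For the orbit $(6,4,2)$ of $\mathfrak{sp}_{12}$, the slice has dimension $8$ and the chain is
$$(6,4,2)<(8,2,2)<(8,4)<(10,2)<(12).$$
The singularities are $D_4$, a non-split $A_3$, $D_5$ and $D_7$.
\end{rema}

\subsection{Exceptional case}
The graphs at the end of \cite{FJLS} give the singularities of all minimal degenerations in the exceptional Lie algebras, in a few cases only up to normalisation. We need the following edges, all of codimension two. The label is the type of the normalised transversal singularity. In \cite{FJLS} the symbols $C_n$, $F_4$, $G_2$ stand for the singularities $D_{n+1}$, $E_6$, $D_4$ with an additional symmetry, which we forget.
$$\begin{array}{l}
G_2\xrightarrow{\,D_4\,}G_2(a_1),\\[1mm]
F_4\xrightarrow{\,E_6\,}F_4(a_1)\xrightarrow{\,D_4\,}F_4(a_2),\\[1mm]
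E_6\xrightarrow{\,E_6\,}E_6(a_1),\\[1mm]
E_7\xrightarrow{\,E_7\,}E_7(a_1)\xrightarrow{\,D_6\,}E_7(a_2)\xrightarrow{\,D_5\,}E_7(a_3),\\[1mm]
E_8\xrightarrow{\,E_8\,}E_8(a_1)\xrightarrow{\,E_7\,}E_8(a_2)\xrightarrow{\,D_7\,}E_8(a_3)\xrightarrow{\,E_6\,}E_8(a_4)\\[1mm]
\qquad\qquad\xrightarrow{\,D_5\,}E_8(b_4)\xrightarrow{\,D_4\,}E_8(a_5)\xrightarrow{\,D_4\,}E_8(b_5)\xrightarrow{\,D_4\,}E_8(a_6).
\end{array}$$

\begin{prop}\label{Prop:Exceptional}
If $\g$ is exceptional, and $e$ is distinguished and lies in none of the six orbits excluded in Theorem~$\ref{Thm:Main}$, then $X$ has a Klein chain.
\end{prop}
\begin{proof}
By the Bala--Carter classification \cite{CM}, the orbit $\OO_0$ of $e$ occurs in the above list. Let $\OO_1,\dots,\OO_n$ be the orbits that precede it, read from right to left, so that $\OO_n$ is regular. Put $Y_0=\{e\}$, and choose successively a component $Y_i$ of $S\cap\overline\OO_i$ that contains $Y_{i-1}$. Then $\dim Y_i=2i$ and $Y_n=X$. The normalisation of $Y_i$ has a singularity of type $D$ or $E$ above the generic point of $Y_{i-1}$.
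\end{proof}

\section{Automorphisms of slices and W-algebras}
We use the following standard facts \cite{Slo,Pr1,GG,Pr2}. The algebra $\C[S]$ is a free graded $Z$-module, and its quotient by the invariants of positive degree is $\C[X]$. For the Kazhdan filtration $(U_{\le j})$ we have $\gr U=\C[S]$ as Poisson algebras, compatibly with $Z$. The centraliser of $(e,h,f)$ in $G$ acts on $\C[S]$ and on $U$, preserves these structures and fixes $Z$.

\begin{lemm}\label{Lemm:Deformation}
The algebras $P_c$ and $U_c$ are deformations of $\C[X]$ over $K$.
\end{lemm}
\begin{proof}
We treat $U_c$, the other case being the same. Lift a homogeneous basis of $\C[X]$ to elements $b_i\in U$ of the same degrees. They form a basis of $U$ over $Z$, and $U_{\le j}$ consists of the sums $\sum z_ib_i$ with $\deg z_i+\deg b_i\le j$. We filter $U_c$ by the $K$-spans of the images of the $U_{\le j}$. The $j$-th space has as a basis the $b_i$ of degree at most $j$.

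In the expansion of $b_ib_j$, the coefficient of a basis element of degree $\deg b_i+\deg b_j$ is a complex number, and it is the corresponding structure constant of $\C[X]$. The same holds for $[b_i,b_j]$ in degree $\deg b_i+\deg b_j-2$. Hence $\gr U_c=K\otimes\C[X]$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
Suppose that $e$ is distinguished. By Propositions~\ref{Prop:Classical} and~\ref{Prop:Exceptional}, the slice $X$ has a Klein chain, so $\C[X]$ is Poisson rigid by Theorem~\ref{Thm:Chain}. Proposition~\ref{Prop:Filtered} and Lemma~\ref{Lemm:Deformation} give $(2)$, $(3)$, $(4)$, together with the assertions on gradings, filtrations and embeddings. The group in $(5)$ embeds into $\Aut(U_c)$, where $c$ is the inclusion of $Z$ into its field of fractions. This gives $(5)$.

Suppose now that $e$ is not distinguished. Some non-trivial one-parameter subgroup of $G$ then centralises $(e,h,f)$. It acts non-trivially on $X$, because $X$ contains regular nilpotent elements and these are distinguished. The action lifts to $P_c$ and $U_c$, so Lemma~\ref{Lemm:Torus} gives the required subgroups in $(2)$, $(3)$, $(4)$. The proof of that lemma also applies to $U$, with generators lifted from $\C[S]$. It gives $\theta\in U$ such that all $\ad Q(\theta)$, $Q\in T\C[T]$, are locally nilpotent. The symbol of $\theta$ has non-zero weight, whereas $Z$ has weight zero, so $Q(\theta)$ is not central if $Q\ne0$. The exponentials of these derivations fix $Z$, and form the required subgroup in $(5)$.
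\end{proof}

We finish with a second family of cones that contains the Klein surfaces. The symmetric power $\Sym^n(\C^2/\Gamma)$ is the quotient of $\C^{2n}$ by the wreath product $\Gamma^n\rtimes\mathfrak{S}_n$. The spherical symplectic reflection algebras $\mathbf{e}H_{1,c}\mathbf{e}$ of this group are filtered quantisations of it \cite{EG}.

\begin{coro}\label{Coro:Wreath}
Let $\Gamma\subset\SL(2,\C)$ be finite, let $n\ge1$, and let $c$ be any parameter. The following are equivalent:
\begin{enumerate}
\item The group $\Gamma$ is of type $D$ or $E$;
\item The group of Poisson automorphisms of $\Sym^n(\C^2/\Gamma)$ is finite;
\item The group of automorphisms of $\mathbf{e}H_{1,c}\mathbf{e}$ is finite.
\end{enumerate}
\end{coro}
\begin{proof}
Let $Y_i$ be the set of cycles that contain the singular point of $\C^2/\Gamma$ at least $n-i$ times. If $\Gamma$ is not trivial, it is the closure of a leaf, with normalisation $\Sym^i(\C^2/\Gamma)$. The singularity of the latter above $Y_{i-1}$ is $\C^2/\Gamma$. In types $D,E$ we thus have a Klein chain, and Theorem~\ref{Thm:Chain} applies. If $\Gamma$ is cyclic, it is centralised by a torus of $\SL(2,\C)$. This torus acts on both algebras, and Lemma~\ref{Lemm:Torus} applies.
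\end{proof}

\begin{rema}
The proof of Proposition~$\ref{Prop:Step}$ uses the bracket in an essential way. We do not know whether, for $e$ distinguished and $\dim X\ge4$, the group of \emph{all} automorphisms of the variety $X$ has finite dimension.
\end{rema}

\end{document}
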